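# Tight bounds for unrestricted electrical reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang and Erickson proved that reducing an $n$-vertex plane graph can require $\Omega(n^{3/2})$ *facial* electrical transformations. They asked whether this remains true when transformations may destroy planarity. We prove that it does, with a larger constant, using a new potential defined on all graphs. We also prove their conjecture that planar graphs of treewidth $t$ can be reduced in $O(nt)$ steps, and we show that this is tight. Finally, we answer their question on extremal defect: flat torus knots are exactly extremal.

## 1. Introduction

Graphs are finite and may have loops and parallel edges. A *reduction* is one of the following operations:

- delete a loop, or a vertex of degree at most one;
- delete one of two parallel edges;
- replace a vertex of degree two and its two distinct edges by a single edge.

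An *exchange* replaces three edges $v_2v_3,\ v_1v_3,\ v_1v_2$ by a new vertex $w$ with edges $wv_1,wv_2,wv_3$, or does the reverse. The $v_i$ need not be distinct. An *electrical transformation* is a reduction, the inverse of a reduction, or an exchange.

A transformation of a connected graph embedded in the sphere is *facial* if it respects the embedding and the loop, parallel pair or triangle involved, if any, bounds a face. These are the medial moves $1\leftrightarrow0$, $2\leftrightarrow1$ and $3\to3$ of [3]. We use two measures.

- $X(G)$ is the least number of facial transformations that take a connected plane graph $G$ to one vertex.
- $Y(G)$ is the least number of exchanges in any sequence of electrical transformations that takes a graph $G$ to an edgeless graph. It is $\infty$ if there is no such sequence.

Clearly $Y\le X$. In the definition of $Y$, intermediate graphs may be nonplanar, and reductions and their inverses are free.

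### Previous results

Chang and Erickson [3] gave $n$-vertex plane graphs with $X\ge\frac{\sqrt2}{3}n^{3/2}-O(n)$. They also showed that $X=\Omega(t^3)$ for plane graphs of treewidth $t$. Their proof uses the *defect* of plane curves.

Chang, Cossarini and Erickson [2] extended the $\Omega(n^{3/2})$ bound to transformations that preserve planarity. For unrestricted transformations they record that only the trivial bound $\Omega(n)$ is known. I know of no later improvement. Aranguri, Chang and Fridman [1] proved that $O(n^{3/2})$ transformations suffice for planar graphs.

The companion $\Omega(n^{3/2})$ bound of [3] for homotopy moves was matched in [4]. For the largest absolute defect of a curve with $n$ crossings, [3] gives the lower bound $n^{3/2}/3-O(n)$ and reports the upper bound $5.6429\,n^{3/2}$.

### New results

Each of the following theorems settles a problem from Section 6 of [3].

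**Theorem 1.**

(a) For every $k\ge3$ there is a simple planar graph with $k(k-1)$ edges and $Y\ge\binom k3$.

(b) For infinitely many $n$ there is a simple planar graph with $n$ vertices and
$$Y\ge\tfrac{\sqrt3}{2}\,n^{3/2}-O(n).$$

(c) There is a constant $c>0$ such that every graph of treewidth $t\ge3$, planar or not, has $Y\ge ct^3$.

In particular, the $n$-vertex square grid needs $\Omega(n^{3/2})$ unrestricted transformations. The exponent is optimal by [1]. Part (b) improves the constant of [3] even for facial transformations.

**Theorem 2.** Every connected plane graph with $m$ edges and treewidth $t\ge1$ has $X=O(mt)$. Conversely, whenever $3\le t\le\sqrt n$, some simple connected planar graph with $n$ vertices and treewidth $t$ has $Y=\Omega(nt)$.

**Theorem 3.** Let $\gamma$ be a generic closed plane curve with $n$ crossings and defect $\delta(\gamma)$, and let $p$ be a positive integer.

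- If $n\le p^2-1$, then $\delta(\gamma)\le2\binom{p+1}3$.
- If $n\le p^2$, then $\delta(\gamma)\ge-2\binom p3$.

The flat torus knots $T(p,p+1)$ and $T(p+1,p)$ attain these two bounds [3, §4.2]. Hence the largest absolute defect is $n^{3/2}/3+O(n)$. We do not improve the homotopy lower bound $n^{3/2}/6-O(n)$ of [3]. Theorem 3 shows that its leading constant is the best that defect can give.

## 2. The lower bound

We replace the curves of the medial graph by potentials and currents modulo 2, which make sense without an embedding. The background is the bicycle space of Rosenstiehl and Read [14], whose behaviour under exchanges is studied in [10, 11]. Our count of triples is in the spirit of the Fenn–Taylor invariant of three curves [7] and of Dotterrer's hard-to-fill cycles in the cube [6]. The treatment of inactive edges parallels Truemper's minor argument [16].

### 2.1 States

Fix $k$. We identify vectors in $\mathbb F_2^k$ with subsets of $\{1,\dots,k\}$. Sums of sets always mean symmetric differences.

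Consider *potentials* $f:V(G)\to\mathbb F_2^k$ and *currents* $g:E(G)\to\mathbb F_2^k$. The *voltage* of an edge $e=uv$ is $df(e)=f(u)+f(v)$. We call $e$

- *inactive* if $df(e)=0$ or $g(e)=0$;
- *active* if $df(e)=g(e)$ is a two-element set, called the *label* of $e$;
- *admissible* if it is active or inactive.

The pair $(f,g)$ is a *state* if every edge is admissible and the currents at each vertex sum to zero, with loops counted twice.

For an active edge $e=uv$ with label $\{i,j\}$, put
$$\tau(e)=\bigl\{\{i,j,l\}:\ l>\max(i,j),\ l\in f(u)\bigr\}.$$
This does not depend on the chosen end, because $f(u)$ and $f(v)$ agree outside $\{i,j\}$. For an inactive edge put $\tau(e)=\varnothing$. Define
$$\mu(f,g)=\sum_e\tau(e),\qquad \Phi_k(G)=\max_{\text{states }(f,g)}|\mu(f,g)|.$$

We will use two rules for combining admissible edges.

**Parallel rule.** Suppose $e,e'$ both have end potentials $a,b$. Then an edge with end potentials $a,b$ and current $g(e)+g(e')$ is admissible, and its $\tau$ is $\tau(e)+\tau(e')$.

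Indeed, if $a=b$, all three edges are inactive. Otherwise each current is $0$ or $a+b$, and the new edge is active exactly when one of $e,e'$ is active and the other is not.

**Series rule.** Suppose $e,e'$ have the same current $\lambda$, and end potentials $a,b$ and $b,c$ respectively. Then an edge with current $\lambda$ and end potentials $a,c$ is admissible, and its $\tau$ is $\tau(e)+\tau(e')$.

Indeed, if $\lambda=0$, all three edges are inactive. Otherwise each voltage is $0$ or $\lambda$, so $a,b,c$ agree outside $\lambda$. Again the new edge is active exactly when one of $e,e'$ is active and the other is not.

**Lemma 4.**

(i) If $H$ is a minor of $G$, then $\Phi_k(H)\le\Phi_k(G)$.

(ii) Reductions and their inverses preserve $\Phi_k$.

(iii) An exchange changes $\Phi_k$ by at most one.

*Proof.* (i) We lift a state from $H$ to $G$ one step at a time. Give a deleted edge current zero, and give a deleted isolated vertex any potential. When undoing the contraction of a non-loop edge, give both ends the potential of the contracted vertex. The other currents at the two ends have equal sums, and we put that sum on the restored edge. All restored edges are inactive, so $\mu$ is unchanged.

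(ii) A reduction produces a minor, so by (i) it suffices to carry a state through a reduction without changing $\mu$. A loop has voltage zero and contributes nothing to the current sum. A pendant edge has current zero. Both can therefore be deleted. The remaining reductions are covered by the parallel and series rules.

(iii) Let $e_i$ be the triangle edge opposite $v_i$, let $s_i=wv_i$, and let $a_i=f(v_i)$. Given a state on either side of the exchange, we construct one on the other side. We keep the $a_i$ and all data outside the exchange, and we arrange that
$$g(s_i)=\sum_{j\ne i}g(e_j)\qquad(i=1,2,3).\tag{1}$$
This preserves conservation of current, including at $w$, even if some $v_i$ coincide. Up to symmetry there are four cases.

*Case 1: we are given a triangle with $g(e_3)=0$, or a star with $df(s_3)=0$.* Define the missing data by
$$f(w)=a_3,\quad g(e_3)=0,\quad g(s_1)=g(e_2),\quad g(s_2)=g(e_1),\quad g(s_3)=g(e_1)+g(e_2).$$
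Then $s_1$ has the same end potentials and current as $e_2$, and likewise for $s_2$ and $e_1$. The edges $e_3$ and $s_3$ are inactive. So $\mu$ is unchanged.

*Case 2: we are given a triangle with $df(e_3)=0$.* Set $f(w)=a_1=a_2$ and define the currents by (1). Then $s_1,s_2$ have voltage zero, and $s_3$ arises from $e_1,e_2$ by the parallel rule. So $\mu$ is unchanged.

*Case 3: we are given a star with $g(s_3)=0$.* Then $g(s_1)=g(s_2)$. Put this current on $e_3$, and put current zero on $e_1,e_2$. Now $e_3$ arises from $s_1,s_2$ by the series rule. So $\mu$ is unchanged.

*Case 4: all three given edges are active.* If we are given a triangle, set $f(w)=a_1+a_2+a_3$. If we are given a star, this equation already follows from conservation at $w$. In either case $df(e_i)=df(s_i)$ for each $i$. Call this value $\lambda_i$, and put $g(e_i)=g(s_i)=\lambda_i$. The new edges are active, and (1) holds because $\lambda_1+\lambda_2+\lambda_3=0$.

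Three two-element sets with sum zero are the three pairs in a single triple $T$. Hence $a_1,a_2,a_3,f(w)$ all agree outside $T$. It follows that $\tau(e_i)+\tau(s_i)\subseteq\{T\}$ for each $i$. Thus $\mu$ changes by at most the one element $T$. ∎

An edgeless graph has $\Phi_k=0$. Lemma 4 therefore gives
$$Y(G)\ge|\mu(f,g)|\quad\text{for every state }(f,g)\text{ on every minor of }G.\tag{2}$$

### 2.2 Proof of Theorem 1

**(a)** Take $k\ge3$ great circles on the sphere, no three concurrent, and choose a positive side of each. For a cell $v$ of the arrangement, let $f(v)$ be the set of circles that have $v$ on their positive side. Colour the cells by the parity of $|f(v)|$.

Let the vertices of $G$ be the cells of either one colour. At each of the $k(k-1)$ crossings, join the two opposite cells of that colour. This graph is planar. Put $g=df$.

The edge at a crossing of circles $i,j$ is active with label $\{i,j\}$. The labels at a cell sum to zero, because each side of the cell contributes at its two ends. So $(f,g)$ is a state.

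For $i<j<l$, the two crossings of circles $i,j$ are antipodal, so exactly one lies on the positive side of circle $l$. Thus $\mu(f,g)$ contains every triple, and (2) gives $Y(G)\ge\binom k3$.

The graph has no loops, since all voltages are nonzero. Parallel edges would have the same label, but the two crossings with a given label are separated by any third circle. So $G$ is simple.

**(b)** Forge and Ramírez Alfonsín [9] proved that, for infinitely many $k$, there is a simple arrangement of $k$ lines in the real projective plane with $k(k-1)/3$ triangular cells. Its lift to the sphere has $2k(k-1)$ arcs, $k(k-1)+2$ cells, and $2k(k-1)/3$ triangles.

For $k\ge4$, no two triangles share an arc. Otherwise their union would be a lune between two circles that is crossed by only one other circle, whereas every other circle crosses it. By counting, every arc therefore borders exactly one triangle. So the triangles form one colour class.

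Apply (a) to the other class. It has $n=k(k-1)/3+2$ cells, and $\binom k3=\frac{\sqrt3}2n^{3/2}-O(n)$.

**(c)** We first treat the cylindrical grid consisting of $p\ge2$ concentric cycles of length $k=2p$. Its vertices are the pairs $(x,r)$ with $x\in\mathbb Z_k$ and $0\le r<p$. Let $f(x,r)$ be the cyclic interval $\{x-r,\dots,x+r\}$, and put $g=df$.

At the vertex with interval $\{a,\dots,b\}$, the incident labels are
$$\{a,b+1\},\quad\{a-1,b\},\quad\{a-1,b+1\},\quad\{a,b\}.$$
The third or fourth edge is absent exactly when its two listed elements coincide. The labels sum to zero, so $(f,g)$ is a state.

Removing two elements $i,j$ from $\mathbb Z_k$ leaves two intervals, one possibly empty. Each such interval $A$ gives one edge with label $\{i,j\}$. If $|A|$ is even, the edge joins $A\cup\{i\}$ to $A\cup\{j\}$. If $|A|$ is odd, it joins $A$ to $A\cup\{i,j\}$. This accounts for all $k(k-1)$ edges. Every $l\notin\{i,j\}$ lies in exactly one of the two intervals, so $|\mu|=\binom{2p}3$.

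This cylinder is a minor of the $4p\times4p$ grid: use the $p$ outermost concentric cycles, together with the top $p$ vertices of each of the $2p$ middle columns. Also, every graph of treewidth at least three has a $K_4$ minor, and $K_4$ is the graph of part (a) for $k=3$. Consequently,
$$\text{for }t\ge3,\text{ the }t\times t\text{ grid has a minor with a state satisfying }|\mu|=\Omega(t^3).\tag{3}$$

Now let $G$ have treewidth $t\ge3$. We may assume $Y(G)<\infty$. Reducible graphs are closed under minors [16], and they can be reduced without ever increasing the number of edges [10, Lemma 3.2]. Exchanges with repeated $v_i$ do not enlarge this class, since they are compositions of reductions and their inverses.

The graph $K_{4,4}$ is simple, bridgeless, 4-regular and triangle-free, so it is not reducible. Hence $G$ has no $K_{4,4}$ minor. Demaine and Hajiaghayi [5] proved that a graph of treewidth $t$ excluding a fixed minor has an $\Omega(t)\times\Omega(t)$ grid minor. So (2) and (3) prove the claim for large $t$. For the remaining values of $t$, the $K_4$ minor gives $Y(G)\ge1$. ∎

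### 2.3 The lower bound in Theorem 2

Take $\lfloor n/t^2\rfloor$ disjoint $t\times t$ grids. Connect them by bridges, and add leaves to reach $n$ vertices. The result is planar and has treewidth $t$.

Use a state from (3) for each grid, with a separate block of coordinates for each. The resulting sets $\mu$ are disjoint, so (2) gives
$$Y\ge\lfloor n/t^2\rfloor\cdot\Omega(t^3)=\Omega(nt).\qquad∎$$

## 3. The upper bound in Theorem 2

We use Feo and Provan's depth-sum potential [8] and the "useful cycles" of [3, 4]. Depth-decreasing moves also underlie [1]. Lemmas 5–7 are versions of these tools, proved here in the form we need. The treewidth bound comes from applying them along a carving of the medial graph.

Let $Q$ be the *radial graph* of a connected plane graph $G$, that is, the dual of its medial graph. It is bipartite. Its faces have length four and correspond to the edges of $G$; we call them *squares*. The following operations on $Q$ are facial transformations of $G$.

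- **(M1)** If $w$ has degree one and lies in the square $w,v,x,v$, delete $w$ and one of the two edges $vx$.
- **(M2)** If $w$ has degree two and lies in two distinct squares, delete $w$.
- **(M3)** If $w$ has degree three and lies in three distinct squares, delete $w$ and join a new vertex to the other three corners of the resulting hexagon.

A *disc* $P$ is a closed region bounded by a simple cycle of $Q$. Write $|P|$ for its number of squares. A disc of perimeter $2s$ is *heavy* if $|P|>2s^2$.

Given a root $r$ on the boundary of $P$, the *depth* of a vertex is its distance from $r$ within $P$. Depths of adjacent vertices differ by exactly one. A corner of a square is a *peak* if both of its sides descend from it.

A square is *regular* if its depths are $j,j-1,j-2,j-1$. It then has one peak, two *upper* sides at the peak, and two *lower* sides. Every other square has two opposite peaks.

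We will use one elementary fact. If $P$ has no interior vertex of degree one, then no edge has the same square of $P$ on both sides. Indeed, such an edge would be a bridge, and in a bipartite face of length four it would have an end of degree one.

**Lemma 5.** Let $P$ be a rooted disc of perimeter $2s$. Suppose that no interior vertex has degree at most two, and that no interior vertex of degree three is the peak of a regular square. Then $|P|\le s^2$.

*Proof.* Choose a breadth-first spanning tree of $P$ rooted at $r$. For $v\ne r$, let $e_v$ be the tree edge descending from $v$.

The non-tree edges form a spanning tree of the dual of $P$, which we root at the exterior face. Each square has one *exit* side, leading to its parent. Every other side is a tree edge or the exit of a child.

Call a square *good* if it is regular, one upper side is its exit, and the other upper side is a tree edge. Call it *ready* if it is regular, its exit is an upper side, and all its proper descendants are good. The definitions give the following.

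> $(*)$ Suppose all proper descendants of $q$ are good. Let $e$ be a non-exit side of $q$ descending from $v$. Then either $e=e_v$, or across $e$ lies a ready square with peak $v$ and upper sides $e$ and $e_v$.

*Claim 1: no edge is an upper side of two ready squares.*

Suppose $vw$ is such an edge, chosen with its lower end $w$ of minimum depth. Each of the two squares has a lower side descending from $w$. Apply $(*)$ to both of these sides. Rotating around $w$ from $wv$ in either direction, we pass one of the two squares and at most one further square before reaching $e_w$.

So $w$ is interior and has degree two, three or four. Degree two is excluded. If the degree is three, $w$ is the peak of a regular square, which is also excluded. If the degree is four, $e_w$ is an upper side of two ready squares, contradicting minimality.

*Claim 2: every square is good.*

Otherwise, take a square $q$ that is not good but whose proper descendants are all good. Suppose $q$ has a peak, at a vertex $v$, neither of whose sides is the exit. Applying $(*)$ to both sides shows that $v$ is interior and has degree at most three. If its degree is three, it is the peak of a regular square. This contradicts the hypothesis.

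Hence $q$ is regular and its exit is an upper side, so $q$ is ready. Its other upper side is not a tree edge, because $q$ is not good. By $(*)$, that side violates Claim 1. This proves Claim 2.

All squares are now ready. Let $R_j$ count the squares with peak at depth $j$, and let $b_j$ count the boundary edges joining depths $j-1$ and $j$. The $2R_j$ upper sides of these squares are distinct by Claim 1. Each is a boundary edge or a lower side of a square with peak at depth $j+1$. Thus
$$2R_j\le2R_{j+1}+b_j.$$
We have $\sum_jb_j=2s$, and $b_j=0$ for $j>s$. It follows that $R_j\le s$ for all $j$ and $R_j=0$ for $j>s$. ∎

**Lemma 6.** Let $P$ be a rooted disc of perimeter $2s$ in which all depths are at most $\rho$. Then at most $\rho|P|$ moves inside $P$, preserving its boundary, leave at most $s^2$ squares.

*Proof.* Suppose more than $s^2$ squares remain. If there is an interior vertex of degree one, apply (M1). The two edges $vx$ are distinct and are not both on the boundary, since $P$ has more than one square. We delete one that is not on the boundary.

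Otherwise, Lemma 5 gives an interior vertex $w$ that has degree two, or has degree three and is the peak of a regular square. The squares at $w$ are distinct by the elementary fact above. Apply (M2) or (M3).

No surviving vertex becomes deeper. This is clear for (M1). For (M2) and (M3), any two neighbours of $w$ are joined by a walk of length two around the face left by deleting $w$. In (M3), the new vertex has a neighbour of depth at most $\operatorname{depth}(w)-2$, so it is shallower than $w$ was.

Each move therefore decreases the sum of the depths of interior vertices. By Euler's formula there are initially $|P|-s+1\le|P|$ interior vertices, so this sum starts at most $\rho|P|$. ∎

**Lemma 7.** Every heavy disc $P$ with $m$ squares contains a heavy disc that can be rooted so that all its depths are at most $6\sqrt m$.

*Proof.* Let $P$ have perimeter $2s$, so $s<\sqrt m$. Root $P$ at any boundary vertex. Let $D$ be the maximum depth, and put $h=\lceil3\sqrt m\rceil$. If $D\le s+h$, then $P$ itself works. Assume $D>s+h$.

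The *height* of a square of $P$ is the largest depth of its vertices. Fix a square $q_0$ of height $D$. In what follows, connectivity of squares means connectivity across edges. For $D-h<j\le D$, define:

- $S_j$, the component containing $q_0$ among squares of $P$ of height at least $j$;
- $O_j$, the component containing the exterior of $P$ among squares of $Q$ not in $S_j$;
- $P_j$, the set of squares not in $O_j$.

Both $P_j$ and $O_j$ are connected. By planar duality, $P_j$ is a disc, and it is contained in $P$. Write $2s_j$ for its perimeter and $m_j=|P_j|$. Put $P_{D+1}=\varnothing$ and $m_{D+1}=0$. Note that $P_{j+1}\subseteq P_j$.

Since $j\ge s+2$, no square of $S_j$ has a side on the boundary of $P$. Each boundary edge of $P_j$ therefore separates a square of $S_j$ from a square of height less than $j$. So the edge joins depths $j-2$ and $j-1$, and it is a lower side of a regular square of height exactly $j$.

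That square is adjacent to $O_j$ and has height less than $j+1$, so it is not in $P_{j+1}$. It has only two lower sides. Hence $m_j-m_{j+1}\ge s_j$.

If no $P_j$ were heavy, we would have
$$\sqrt{m_j}-\sqrt{m_{j+1}}\ge\frac{s_j}{2\sqrt{m_j}}\ge\frac1{2\sqrt2}>\frac13$$
for $h$ consecutive values of $j$. Summing gives $\sqrt m>h/3$, a contradiction.

So some $P_j$ is heavy, and then $s_j<\sqrt m$. From any vertex of $P_j$, a shortest path towards the root of $P$ reaches the boundary of $P_j$ within $D-j+2\le h+1$ steps. Any boundary vertex of $P_j$ is then at most $s_j$ steps away. Finally, $h+1+s_j\le6\sqrt m$. ∎

Applying Lemma 6 to the disc supplied by Lemma 7 removes more than half of that disc's squares. Repeating this gives:

**Corollary 8.** A disc with at most $m$ squares can be made non-heavy by moves in its interior, using at most $12\sqrt m$ moves per square removed.

**Proof of the upper bound.** Replace each edge of $G$ by two adjacent paths of length two. The new graph is connected, loopless and bridgeless. It has $4m$ edges and treewidth at most $\max(t,2)$, and it has $G$ as a plane minor. The quantity $X$ does not increase under taking connected plane minors [3, Lemma 3.1]. So it suffices to reduce the new graph.

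Each square is now bounded by a simple 4-cycle, so the medial graph is 2-connected. Put $b=\max(t,2)+1$, which bounds the branchwidth of the new graph [13].

Seymour and Thomas [15, (7.2) and (5.1)] proved that the carving-width of the medial graph is twice this branchwidth, and that a 2-connected graph has an optimal carving in which every cut has connected sides. In our terms, there is a tree with internal degrees three whose leaves are the squares, such that each tree edge splits the squares into two discs of perimeter at most $2b$.

Root this tree at a leaf. We obtain a nested family of discs, each of which is one square or the union of two smaller members. Process them from the bottom up, making each non-heavy by Corollary 8. Processing a disc preserves the boundaries of all unprocessed discs.

A processed disc has at most $2b^2$ squares. Thus each disc has at most $4b^2$ squares when its turn comes, and we spend at most $24b$ moves per square removed. The total is at most $96bm$.

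The last disc is the complement of one square and has perimeter four. So at most nine squares remain. Every connected plane graph is facially reducible by Steinitz's argument (see [3]), so $O(1)$ further moves finish the reduction. ∎

## 4. Extremal defect

Orient a generic closed curve $\gamma$ and choose a basepoint. A crossing has sign $+1$ if its first traversal crosses the second from right to left, and sign $-1$ otherwise. Two crossings are *interleaved* if their occurrences alternate along $\gamma$. Polyak's formula [12] is
$$\delta(\gamma)=-2\sum_{\{x,y\}\text{ interleaved}}\operatorname{sgn}(x)\operatorname{sgn}(y).$$
Its value does not depend on the basepoint or orientation.

### 4.1 Removing a simple loop

Suppose $\gamma$ has $n\ge1$ crossings. Choose a minimal subpath $\alpha$ that runs from some crossing $x$ back to $x$. It is a simple closed curve. Let $\beta$ be the remaining closed curve, and let $n'$ be its number of self-crossings.

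Both ends of $\beta$ at $x$ lie on the same side of $\alpha$. So $\beta$ crosses $\alpha$ at an even number $2s$ of other points, and
$$n=n'+2s+1.$$
Put $\Delta=(\delta(\gamma)-\delta(\beta))/2$.

**Lemma 9.** If $s=0$, then $\Delta=0$. If $s\ge1$, then
$$-\tbinom s2\le\Delta\le\tbinom{s+1}2,\tag{4}$$
$$-n'-\tbinom s2+s\le3\Delta\le n'+\tbinom s2+2s+1.\tag{5}$$
Moreover, either $\Delta\in\{0,s\}$, or
$$2-n'\le2\Delta\le n'+2s-1.\tag{6}$$

*Proof.* Put the basepoint just before the start of $\alpha$. List the crossings of $\alpha$ with $\beta$ as $y_1,\dots,y_{2s}$ in order along $\beta$. Let $\pi_i\in\{1,\dots,2s\}$ be the position of $y_i$ along $\alpha$. The signs of the $y_i$ alternate.

The crossing $x$ is interleaved with exactly the $y_i$, and these terms cancel. A self-crossing $z$ of $\beta$ is interleaved with the $y_i$ that lie between its two occurrences. These form a consecutive block of even length, because $\beta$ returns to the same side of $\alpha$. So these terms also cancel. Finally, for $i<j$, the crossings $y_i,y_j$ are interleaved exactly when $\pi_i<\pi_j$. Therefore
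$$\Delta=-\sum_{1\le i<j\le2s}(-1)^{i+j}\,[\pi_i<\pi_j].\tag{7}$$
This settles $s=0$. Assume $s\ge1$.

Put $y_0=y_{2s+1}=x$, $\pi_0=0$ and $\pi_{2s+1}=2s+1$. Extending the range in (7) to $0\le i<j\le2s+1$ increases the right side by exactly one.

For $0\le i\le2s$, let *arc $i$* be the part of $\beta$ from $y_i$ to $y_{i+1}$. It *ascends* if $\pi_i<\pi_{i+1}$, and *descends* otherwise. Arcs $0$ and $2s$ ascend. Odd arcs lie on one side of $\alpha$, and even arcs on the other.

For $i<j$ of equal parity, put
$$\chi_{ij}=-\sum_{u\in\{i,i+1\}}\ \sum_{v\in\{j,j+1\}}(-1)^{u+v}\,[\pi_u<\pi_v].$$
This is $\pm1$ if the pairs $\{\pi_i,\pi_{i+1}\}$ and $\{\pi_j,\pi_{j+1}\}$ alternate, and $0$ otherwise. If they alternate, the two arcs cross at a self-crossing of $\beta$, by the Jordan curve theorem. This also holds for arcs $0$ and $2s$, because the cyclic order at $x$ is: start of $\alpha$, start of $\beta$, end of $\beta$, end of $\alpha$.

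Let $A_0$ and $A_1$ count the ascending even and odd arcs. Let $Z_0$ and $Z_1$ be the sums of $\chi_{ij}$ over pairs of even arcs and pairs of odd arcs. Grouping the terms of (7), and of its extension, by arcs gives
$$\Delta=A_1+Z_1,\qquad\Delta+1=A_0+Z_0.$$
The crossing observation gives $|Z_0|+|Z_1|\le n'$. There are $s$ odd arcs, so the first identity proves (4).

Let $c$ count the even $i$ with $0<i<2s$ for which arcs $i-1,i,i+1$ all ascend or all descend. For such $i$ we have $\chi_{i-1,i+1}=0$, so
$$|Z_1|\le\tbinom s2-c.$$
Every other even arc $i$ with $0<i<2s$ has a neighbouring odd arc of the opposite direction. Hence
$$A_0\le2+c+2(s-A_1),\qquad s+1-A_0\le c+2A_1.$$
Substituting these bounds into
$$3\Delta=(A_0+2A_1-1)+(Z_0+Z_1)+Z_1$$
proves (5).

If $\pi_1,\dots,\pi_{2s}$ is increasing, (7) gives $\Delta=s$. If it is decreasing, (7) gives $\Delta=0$. Otherwise $3\le A_0+A_1\le2s$, and the identity $2\Delta+1=A_0+A_1+Z_0+Z_1$ proves (6). ∎

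### 4.2 Proof of Theorem 3

We treat the upper bound ($\eta=1$) and the lower bound ($\eta=-1$) together. For $p\ge1$, put
$$N_p=\begin{cases}p^2-1&(\eta=1),\\ p^2&(\eta=-1),\end{cases}\qquad B_p=\frac{p(p+\eta)}2,\qquad\kappa_p=\frac{B_p}{2p+1},$$
and put $\kappa_0=0$.

Let $F$ be the continuous function that vanishes on $[0,N_1]$ and has slope $\kappa_p$ on $[N_p,N_{p+1}]$. It increases by $B_p$ on this interval. So $F(N_p)=\binom{p+1}3$ if $\eta=1$, and $F(N_p)=\binom p3$ if $\eta=-1$.

The difference $\kappa_p-\kappa_{p-1}$ equals $p^2/(4p^2-1)$ or $(p^2-1)/(4p^2-1)$, respectively. It lies in $[0,1/3]$, so $F$ is nondecreasing and convex.

It suffices to prove $\eta\,\delta(\gamma)/2\le F(n)$. This is trivial for $n=0$. By induction on $n$, it remains to show that
$$\eta\Delta\le I,\qquad\text{where } I=F(n'+2s+1)-F(n').$$

Since $I\ge0$, we may assume $\Delta\ne0$, and hence $s\ge1$. If $\eta=1$, convexity gives $I\ge F(2s+1)\ge s$, because $F(3)=1$ and all later slopes are at least $3/5$. So the case $\Delta=s$ is settled for both signs, and we may assume (6). By (6), the same estimate settles the case $\eta=1$, $n'=0$.

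Let $p\ge1$ be least with $N_p\ge n'$, and put $r=N_p-n'$. If $s<p$, then $n'>N_s$. Convexity gives $I\ge B_s$, and (4) completes this case.

For $s\ge p$ we use
$$F(n'+2p+1)-F(n')=B_p-r(\kappa_p-\kappa_{p-1})\ge B_p-r/3.$$
If $s=p$, then (5) says precisely that $\eta\Delta\le B_p-r/3$, and we are done.

Finally, suppose $s>p$. Since $n'+2p+1\ge N_p$, we have
$$I\ge B_p-r/3+2(s-p)\kappa_p.$$
If $\eta=1$, then $n'\ge1$, so $p\ge2$ and $2\kappa_p\ge p/2\ge1$. By (6),
$$I-\Delta\ge(s-p)(2\kappa_p-1)-\left(\frac p2-1\right)+\frac r6\ge0.$$
If $\eta=-1$, then $2\kappa_p=p(p-1)/(2p+1)\ge\max(0,\,p/2-1)$. By (6),
$$I+\Delta\ge2(s-p)\kappa_p-\left(\frac p2-1\right)+\frac r6\ge0.$$
This completes the induction. ∎
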